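\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Free energy of quantum Coulomb gases beyond mean field]{Computing the free energy of quantum Coulomb gases classically, beyond the mean-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a classical randomized polynomial-time algorithm for the free energy of $n$ trapped, distinguishable quantum particles with Coulomb repulsion in dimensions $d\in\{2,3\}$. At any fixed temperature it works for every common pair coupling up to a constant times $1/\log^3n$, far beyond the mean-field scale $1/n$. For unit charges it works at all temperatures above a power of $\log n$. The quantum algorithm of Becker, Rouz\'e and Salzmann for this model is conditional on a spectral gap, which they bound explicitly for couplings of order $n^{-2}$. Our algorithm needs no such assumption. Its main ingredient is a gap of optimal order for a Markov chain that resamples whole Feynman--Kac loops.
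\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free energy encodes the equilibrium thermodynamics of a many-particle system. For quantum particles it is often estimated by path-integral Monte Carlo \cite{Cep}, usually with no guarantee on the running time. Becker, Rouz\'e and Salzmann \cite{BRS} gave a quantum algorithm for trapped particles with Coulomb forces. Its cost is polynomial in the particle number $n$, the inverse accuracy, and the inverse of a spectral gap, for which a lower bound must be supplied. They prove an explicit bound for pair couplings of size $\eps_M/n^2$. Here $M$ is a cutoff that depends on the accuracy, and $\eps_M\to0$ as $M\to\infty$.

We show that for the repulsive gas with coupling up to order $1/\log^3n$, neither the gap assumption nor a quantum computer is needed (Theorem~\ref{thm:algorithm}). We first replace the particles by discrete loops. We then prove rapid mixing for loops of moderate size, using the positive definiteness of the Coulomb kernel. Finally we account for the rare large loops by importance sampling.

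\subsection{General setting}
Let $n\ge2$, $d\in\{2,3\}$ and $\beta>0$. As in \cite{BRS}, the Hamiltonian is the form sum
\[
 H_n=\sum_{i=1}^n\bigl(-\Delta_i+|X^i|^2\bigr)+\sum_{i<j}\alpha_{ij}\,w_d(|X^i-X^j|),
 \qquad w_2(r)=-\log r,\quad w_3(r)=\frac1r,
\]
on $L^2(\R^{dn})$, with no symmetry imposed. Its free energy is $F_\beta(H_n)=-\beta^{-1}\log\Tr e^{-\beta H_n}$. Its \emph{position distribution} has density $e^{-\beta H_n}(X,X)/\Tr e^{-\beta H_n}$.

Except in Corollary~\ref{cor:unequal}, all couplings equal one number $\alpha\ge0$, and we put $\kappa=\alpha\beta^{d/2}$. The dilation $X\mapsto\sqrt\beta X$ turns $\beta H_n$ into $G+e_0$, where
\[
 G=-\beta^2\Delta+U,\qquad U(X)=\sum_i|X^i|^2+\kappa\sum_{i<j}w_d(|X^i-X^j|).
\]
The constant is $e_0=\frac\kappa2\binom n2\log\beta$ for $d=2$ and $e_0=0$ for $d=3$. It therefore suffices to compute
\[
 Z_*=(4\pi\beta^2)^{dn/2}\Tr e^{-G}.
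\]
The letters $C,c$ denote positive absolute constants, which can be read off from the proofs and may change between lines. We write $B(z,r)$ for a Euclidean ball.

\subsection{Path-integral approximation}
Fix $0<a\le1$ and an integer $m\ge2$, and set $g(x)=w_d(\sqrt{|x|^2+a^2})$. A \emph{loop} is a sequence $x=(x_t)_{t\in\mathbb Z/m\mathbb Z}$ in $\R^d$. We write $x=z+s$, with \emph{base point} $z=x_0$ and \emph{shape} $s_t=x_t-x_0$. Brackets $\avg{\cdot}$ denote the average over $t$.

Let $\nu$ be the law, at the times $t/m$, of the Brownian bridge from $0$ to $0$ on $[0,1]$ with generator $\beta^2\Delta$. Put $\Lambda(dx)=dz\,\nu(ds)$ and
\[
 \phi(x,y)=\kappa\avg{g(x_t-y_t)},\qquad
 \mathcal U(x^1,\dots,x^n)=\sum_i\avg{|x^i_t|^2}+\sum_{i<j}\phi(x^i,x^j).
\]
The discrete partition function and loop measure are
\[
 Z=\int e^{-\mathcal U}\,d\Lambda^{\otimes n},\qquad \mu=Z^{-1}e^{-\mathcal U}\Lambda^{\otimes n}.
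\]

\begin{theorem}\label{thm:approx}
Let $0\le\kappa\le1$ and
\[
 \mathcal E=Cn^2\Bigl(a+(1+\beta)^2a^{-2}\sqrt{m^{-1}\log n}\Bigr).
\]
Then $0\le\log Z-\log Z_*\le\mathcal E$. Under $\mu$, the law of $\beta^{-1/2}(x_0^1,\dots,x_0^n)$ is within total variation distance $\sqrt{\mathcal E}$ of the position distribution.
\end{theorem}

\subsection{Loop sampling}
Fix $L>0$ and put $\ell=\max\{1,\sqrt d\,L\}$. A loop is \emph{short} if $s_t\in[-L,L]^d$ for all $t$, and \emph{long} otherwise. Let $\Omega$ be the set of short loops. On $\Omega$ we have $|s_t|\le\ell$.

Let $S$ be a finite family of loops, short or long, which we call \emph{pinned}. The law $\mu_{S,k}$ of $k$ \emph{free} loops is the probability measure on $\Omega^k$ whose density with respect to $\Lambda^{\otimes k}$ is proportional to
\[
 \exp\Bigl(-\sum_i\avg{|x^i_t|^2}-\sum_{i<j}\phi(x^i,x^j)-\sum_i\sum_{y\in S}\phi(x^i,y)\Bigr).
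\]
It is exchangeable, and conditioning on $x^1=x$ gives $\mu_{S\cup x,k-1}$. The \emph{heat-bath chain} picks a free loop uniformly at random and resamples it from its conditional law given the others.

\subsection{Mixing time via spectral gap analysis}
\begin{theorem}\label{thm:gap}
There is an absolute constant $c_1>0$ with the following property. Suppose that
\begin{equation}\label{eq:gap-condition}
 \kappa\,\ell^2(\ell+\log n)\log n\le c_1 .
\end{equation}
Then for all $a,m,\beta,S$, all $1\le k\le n$, and every symmetric $F\in L^2(\mu_{S,k})$,
\[
 \Var F\le2\sum_{i=1}^k\E\Var\bigl(F\mid x^j,\ j\ne i\bigr).
\]
Equivalently, the heat-bath chain has gap at least $1/(2k)$ on symmetric functions.
\end{theorem}

For independent loops the gap is $1/k$, so the order is optimal.

\subsection{Classical implementation}
\begin{theorem}\label{thm:algorithm}
There is an absolute constant $c_0>0$ such that the following holds whenever
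\begin{equation}\label{eq:main-condition}
 0\le\alpha\,\beta^{d/2}(1+\beta)^6\log^3n\le c_0 .
\end{equation}
For all $\eps,\delta\in(0,1/2)$, a classical randomized algorithm estimates $F_\beta(H_n)$ to additive error $\eps$, with failure probability at most $\delta$, in time
\[
 \operatorname{poly}(n,\beta,1/\beta,1/\eps)\log(1/\delta).
\]
The position distribution can be sampled to total variation error $\eps$ in time $\operatorname{poly}(n,\beta,1/\beta,1/\eps)$.
\end{theorem}

The error $\eps$ is for the total free energy of the untruncated Hamiltonian, and \eqref{eq:main-condition} does not involve $\eps$. The condition covers three regimes.
\begin{itemize}
\item At any fixed $\beta$, it allows all $\alpha\le c_\beta/\log^3n$. The coupling per particle, $n\alpha$, can then be almost linear in $n$.
\item For unit charges, $\alpha=1$, it allows all temperatures $1/\beta\ge C(\log n)^{6/d}$.
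\item At the mean-field scale $\alpha=J/n$, it allows all $\beta\le n^{1/8}$ once $n$ is large in terms of $J$.
\end{itemize}

\begin{corollary}\label{cor:unequal}
Fix $\beta,J>0$. Let $\alpha_{ij}=\alpha+\xi_{ij}$, where $\alpha$ satisfies \eqref{eq:main-condition} and the real numbers $\xi_{ij}$ satisfy $\sum_{i<j}|\xi_{ij}|\le J$. Then $F_\beta(H_n)$ can be estimated classically to error $\eps$, with failure probability at most $\delta$, in time $\operatorname{poly}(n,1/\eps)\log(1/\delta)$. The polynomial may depend on $\beta$ and $J$.
\end{corollary}

The case $\alpha=0$ already contains the regime $|\alpha_{ij}|\le\eps_M/n^2$ of \cite[Theorem~1.2]{BRS}. The conditional result of \cite{BRS} remains more general in two respects: it allows arbitrary couplings, and it prepares the Gibbs state on a quantum register. We prove nothing about the gap of their semigroup. Whether the factor $\log^3n$ can be removed is left open.

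\subsection{Related work}

\smallsection{Classical systems}
Functional inequalities uniform in $n$ are known for classical Coulomb gases at the mean-field scale \cite{BM,Ros,GLNW}, and on symmetric functions for the Ginibre ensemble \cite{Suz}. Kondratiev, Kuna and Ohlerich \cite{KKO} observed that positive definiteness of $1-e^{-\phi}$ gives a gap for continuum Glauber dynamics; see also \cite{BCDP,GJ}. We use this idea, although our kernel has the property only up to a remainder. We control the remainder by isotropic averaging, a method introduced by Lebl\'e and developed by Thoma \cite{Tho}. Lemmas~\ref{lem:translation} and~\ref{lem:density} adapt it to loops.

\smallsection{Quantum Gibbs sampling and quantum Monte Carlo}
The closest work is \cite{BRS}. Besides the bound quoted above, it gives a gap at coupling $n^{-3/2}$ for a second fixed truncation, which its circuits do not use. The sequel \cite{BRS2} proves entropy decay with constants that may depend on $n$ and $M$. Rigorous polynomial-time quantum Monte Carlo methods exist for several lattice models \cite{CH,RT,SA}. We know of no published polynomial-time guarantee, classical or quantum, for the present model beyond the mean-field scale.

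\smallsection{Trickle-down methods}
Lemma~\ref{lem:trickle} follows the matrix trickle-down argument of Abdolazimi, Liu and Oveis Gharan \cite{ALO}, which extends that of Oppenheim \cite{Opp}. Theorem~\ref{thm:gap} then follows by a local-to-global argument as in \cite{AL}. We give both proofs because our state space is continuous. The new ingredients are the comparison kernel for loops, the bound on the remainder under every pinning, the use of its conditional expectation as the trickle-down matrix, and the treatment of long loops.

Sections~\ref{sec:path}, \ref{sec:gap} and~\ref{sec:alg} prove Theorems~\ref{thm:approx}, \ref{thm:gap} and~\ref{thm:algorithm}, in that order.

\section{Path-integral analysis}\label{sec:path}

\subsection{Partition functions}
In this section $0\le\kappa\le1$. Direct computation gives
\begin{equation}\label{eq:g}
 \Delta g<0,\qquad |\nabla g(x)|\le\min\{|x|^{1-d},a^{-2}\},\qquad
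 0\le w_d(|x|)-g(x)\le a|x|^{1-d}.
\end{equation}
Since $g$ is superharmonic, $\E g(x+v)\le g(x)$ for every rotation-invariant random vector $v$ with finite first moment. Let $\tilde g(x)$ be the average of $g$ over $B(x,1)$. By \eqref{eq:g},
\begin{equation}\label{eq:gtilde}
 \tilde g\le g,\qquad \tilde g\le C,\qquad |\nabla\tilde g|\le d .
\end{equation}

\smallsection{Translating one loop}
Under $\mu$ or $\mu_{S,k}$, condition on the shape of one loop and on all other loops. Shortness depends only on the shape, so the base point has a density of the following form.

\begin{lemma}\label{lem:translation}
Fix a shape $s$ and a finite family $S$ of loops. Let $p(z)$ be the probability density on $\R^d$ proportional to $\exp(-\avg{|z+s_t|^2}-\sum_{y\in S}\phi(z+s,y))$. For every bounded rotation-invariant random vector $v$,
\begin{equation}\label{eq:translation}
 \log p(z)+\sum_{y\in S}\Gamma_y(z)=\E|v|^2+\E\log p(z+v),
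\end{equation}
where $\Gamma_y(z)=\phi(z+s,y)-\E\phi(z+v+s,y)\ge0$. In particular, $p\le1$.
\end{lemma}

\begin{proof}
The identity holds because $\E v=0$, and $\Gamma_y\ge0$ by superharmonicity. For $v$ uniform in $B(0,1)$, Jensen's inequality gives $p(z)\le e\,\E p(z+v)\le e/\pi$.
\end{proof}

\smallsection{Domination by independent loops}
For a family $y=(y^1,\dots,y^k)$ of loops, put
\[
 Z(y)=\int e^{-\mathcal U(y,x)}\,\Lambda^{\otimes(n-k)}(dx).
\]
Then $Z(y)/Z$ is the density of the first $k$ loops under $\mu$. Let $\vartheta$ be the centred Gaussian density on $\R^d$ with covariance $n^2I$. The measure $\varpi(dx)=\vartheta(\avg{x_t})\Lambda(dx)$ is a Gaussian probability measure, under which the shape has law $\nu$.

\begin{lemma}\label{lem:domination}
There is $D=n^de^{C(1+\beta^2)}$ such that, for $1\le k\le n$,
\[
 \frac{Z(y)}Z\le\prod_{i=1}^k\exp\Bigl(C(1+\beta^2)-\frac{\avg{|y^i_t|^2}}{2n^2}\Bigr)
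 \le\prod_{i=1}^kD\,\vartheta(\avg{y^i_t}).
\]
\end{lemma}

\begin{proof}
The second inequality follows from $\avg{|y_t|^2}\ge|\avg{y_t}|^2$. For the first, identify $u\in\R^{dk}$ with a family of constant loops. Let $U_a$ be $U$ with $w_d(|\cdot|)$ replaced by $g$. The operator
\[
 T(u)=e^{\beta^2\Delta/(2m)}\,e^{-U_a(u,\cdot)/m}\,e^{\beta^2\Delta/(2m)}
\]
on $L^2(\R^{d(n-k)})$ is positive and trace class, and
\[
 Z(y)=(4\pi\beta^2)^{d(n-k)/2}\Tr\prod_tT(y_t).
\]
H\"older's inequality for Schatten norms gives $Z(y)\le\prod_tZ(y_t)^{1/m}$, as in a chessboard estimate \cite{FL}. For $k=n$ this is an identity. It thus suffices to treat constant loops $u$.

Put $o^i=u^i$ if $|u^i|\le2dn$, and $o^i=0$ otherwise. Consider the random loops $y^i=o^i+v^i+s^i$, where the $v^i$ are uniform in $B(0,1)$, the $s^i$ have law $\nu$, and all are independent. Then
\[
 \E|y^i_t|^2\le|o^i|^2+1+d\beta^2/2 .
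\]
Superharmonicity and \eqref{eq:gtilde} give, for $X\in\R^d$ and $i\ne j$,
\begin{align*}
 \E g(y^i_t-X)&\le\tilde g(o^i-X)\le g(u^i-X)+d|u^i-o^i|,\\
 \E g(y^i_t-y^j_t)&\le\tilde g(o^i-o^j)\le g(u^i-u^j)+d|u^i-o^i|+d|u^j-o^j|.
\end{align*}
Hence, for every configuration $x$ of the remaining loops,
\begin{align*}
 \E\,\mathcal U(y,x)-\mathcal U(u,x)
 &\le\sum_i\Bigl(|o^i|^2-|u^i|^2+dn|u^i-o^i|+1+\tfrac d2\beta^2\Bigr)\\
 &\le\sum_i\Bigl(C(1+\beta^2)-\frac{|u^i|^2}{2n^2}\Bigr).
\end{align*}
The law of $y$ is at most $\Lambda^{\otimes k}$, because the unit ball has volume at least one. By Jensen's inequality, $Z\ge\int e^{-\E\,\mathcal U(y,x)}\Lambda^{\otimes(n-k)}(dx)$. Together with the last display, this proves the bound for $u$.
\end{proof}

\subsection{Relative entropy and total-variation convergence}
Let $\mathcal W$ be the measure on $n$ continuous loops $\omega^i:[0,1]\to\R^d$ whose base points have Lebesgue measure and whose shapes are independent Brownian bridges. It is invariant under rotations of time. We use the Feynman--Kac formula, valid for locally Kato-class potentials with Kato-class negative part \cite{Sim}:
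\[
 Z_*=\int\exp\Bigl(-\int_0^1U(\omega(\tau))\,d\tau\Bigr)\mathcal W(d\omega).
\]
Let $\mu_*$ be the corresponding probability measure. Under $\mu_*$, the vector $\beta^{-1/2}\omega(0)$ has the position distribution.

Let $\hat\mu=Z^{-1}e^{-\mathcal U}\mathcal W$, where $\mathcal U$ is evaluated at the times $t/m$. This is $\mu$, interpolated by independent Brownian bridges.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We have $U\ge U_a$. Moreover, $\int_0^1U_a\,d\tau$ is the average of $\mathcal U$ over all time rotations of $\omega$. Jensen's inequality and rotation invariance give $Z_*\le Z$. The relative entropy is
\begin{equation}\label{eq:entropy}
 0\le\mathrm{KL}(\hat\mu\,\|\,\mu_*)=\hat\E\Bigl[\int_0^1U\,d\tau-\mathcal U\Bigr]-(\log Z-\log Z_*).
\end{equation}
We show that the expectation is at most $\mathcal E$. Then $\log Z-\log Z_*$ and the relative entropy both lie in $[0,\mathcal E]$, and Pinsker's inequality finishes the proof.

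By cyclic symmetry it suffices to compare time $\tau\in[0,1/m]$ with time $0$. The point $\omega^i(\tau)$ is a convex combination of $x^i_0$ and $x^i_1$, plus an independent centred Gaussian with second moment at most $d\beta^2/(2m)$. Since $x_0^i$ and $x_1^i$ have the same law,
\[
 \hat\E|\omega^i(\tau)|^2\le\hat\E|\omega^i(0)|^2+d\beta^2/(2m).
\]
Under $\nu$ we have $\E e^{m|s_1|^2/(8\beta^2)}\le2^{d/2}$. Lemma~\ref{lem:domination} with $k=1$ and Jensen's inequality therefore give
\[
 \hat\E|\omega^i(\tau)-\omega^i(0)|^2\le C\beta^2m^{-1}\log D .
\]
Given its shape and the other loops, the base point of $\omega^i$ has density at most one, by Lemma~\ref{lem:translation}. Thus \eqref{eq:g} shows that $w_d-g$, evaluated at $\omega^i(\tau)-\omega^j(\tau)$, has mean at most $Ca$. Since $g$ is $a^{-2}$-Lipschitz,
\begin{equation}\label{eq:pair-error}
 \hat\E\bigl|w_d(|\omega^i(\tau)-\omega^j(\tau)|)-g(x^i_0-x^j_0)\bigr|
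 \le Ca+Ca^{-2}\beta\sqrt{m^{-1}\log D}.
\end{equation}
Sum over particles and pairs, and use $\log D\le C(1+\beta)^2\log n$.
\end{proof}

\section{Spectral gap analysis}\label{sec:gap}

We may assume $\kappa>0$, since the case $\kappa=0$ is the Efron--Stein inequality. By taking $c_1$ small, we may also assume $\kappa\log(7\ell)\le1$, and in particular $\kappa\le1$.

The interaction of one loop with all the others is large in absolute value, so we have to use its sign. We split $e^{-\phi}$ into a conditionally negative definite kernel and a remainder. Only the remainder needs to be small.

\subsection{Density bounds under pinning}
Let $N_B$ be the number of free loops with base point in $B$.

\begin{lemma}\label{lem:density}
For all $S$ and $k$, and every ball $B$ of radius $r\ge\ell$, we have $\E N_B\le Cr^d/\kappa$ under $\mu_{S,k}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:translation} to one free loop, with $z\in B$ and $v$ uniform on the sphere of radius $10r$. Let $y$ be another free loop based in $B$. Then $|z+s_t-y_t|\le4r$ and $|z+v+s_t-y_t|\ge6r$ for all $t$. Since $a\le r$,
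\[
 \Gamma_y(z)\ge\kappa\bigl(w_d(5r)-w_d(6r)\bigr)\ge\sigma:=\kappa r^{2-d}/30 .
\]
If there are $N'$ such loops, Jensen's inequality gives $p(z)e^{\sigma N'}\le e^{100r^2}\E p(z+v)$. Integrate over $z\in B$, average over the conditioning, and sum over the free loops. This yields
\[
 \E\bigl[N_Be^{\sigma(N_B-1)}\bigr]\le e^{100r^2}\,\E N_{B'},
\]
where $B'$ is the concentric ball of radius $11r$.

Let $N^*\in(0,k]$ be the supremum of $\E N_B$ over balls of radius $r$. A covering of $B'$ gives $\E N_{B'}\le CN^*$. The function $u\mapsto ue^{\sigma(u-1)}$ is convex and increasing on $[0,\infty)$, so
\[
 N^*e^{\sigma(N^*-1)}\le Ce^{100r^2}N^* .
\]
Hence $N^*\le1+Cr^2/\sigma\le Cr^d/\kappa$.
\end{proof}

\subsection{A comparison kernel}
Define a function on $\R^d$ by
\[
 h=e^{-\kappa g}\quad(d=2),\qquad h=\frac{1-\kappa g/2}{1+\kappa g/2}\quad(d=3).
\]
With $u=|x|^2$, these are $(u+a^2)^{\kappa/2}$ and $1-\kappa/(\sqrt{u+a^2}+\kappa/2)$. Up to an additive constant, both are Bernstein functions of $u$ with sublinear growth. Hence $h-h(0)$ is a positive mixture of the functions $1-e^{-q|x|^2}$, $q>0$ \cite{SSV}.

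Put $\bar h(x,y)=\avg{h(x_t-y_t)}$. Gaussian kernels are positive definite, so
\begin{equation}\label{eq:cnd}
 \iint\bar h(x,y)\,\varsigma(dx)\varsigma(dy)\le0
\end{equation}
for every signed measure $\varsigma$ on loops with total mass zero and finite first moments. The remainder and its relative size are
\[
 R=e^{-\phi}-\bar h,\qquad \Psi=|R|\,e^{\phi}.
\]

\begin{lemma}\label{lem:remainder}
Let $x$ be a short loop belonging to $S$, and let $k\le n$. Under $\mu_{S,k}$,
\[
 \E\sum_{j=1}^k\Psi(x,x^j)\le\theta:=C\kappa\,\ell^2(\ell+\log n).
\]
\end{lemma}

\begin{proof}
For $y\in\Omega$, write $u_t=\kappa g(x_t-y_t)$, $h_t=h(x_t-y_t)$ and $\rho=|x_0-y_0|$. Thus $\phi(x,y)=\avg{u_t}$.

\emph{Distant loops.} Let $\rho>4\ell$. The points $x_t-y_t$ lie in a ball of radius $2\ell$ whose distance from the origin is at least $\rho/2$. By \eqref{eq:g},
\[
 |u_t-\phi|\le4\kappa\ell(2/\rho)^{d-1}\le2 .
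\]
We have
\[
 \Psi\le\bigl|1-\avg{e^{\phi-u_t}}\bigr|+e^{\phi}\avg{|e^{-u_t}-h_t|}.
\]
In the first term the linear part averages to zero, so this term is at most $C\kappa^2\ell^2\rho^{2-2d}$. The second term vanishes for $d=2$. For $d=3$ we have $0\le u_t\le2\kappa/\rho\le1$ and $|e^{-u_t}-h_t|\le Cu_t^3$. In both dimensions, therefore,
\[
 \Psi(x,y)\le C\kappa^2\ell^2\rho^{-d}.
\]
By Lemma~\ref{lem:density}, a dyadic shell $r<\rho\le2r$ contributes at most $C\kappa^2\ell^2r^{-d}\min\{n,r^d/\kappa\}$ to the expected sum. There are at most $C\log n$ shells with $r\le n$, and the others form a geometric series. The total is at most $C\kappa\ell^2\log n$.

\emph{Nearby loops.} Let $\rho\le4\ell$. Then $|x_t-y_t|\le6\ell$, so $u_t\ge-\kappa\log(7\ell)\ge-1$. In this range,
\[
 |e^{-\phi}-1+\phi|\le C\phi^2,\qquad |h_t-1+u_t|\le Cu_t^2 .
\]
Consequently $|R|\le C\avg{u_t^2}$. Put $B_0=B(x_0,4\ell)$. The function $w_d^2$ is locally integrable and $\log^2(7\ell)\le C\ell$. So, for every short shape $s$ and every $z'\in\R^d$,
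\begin{equation}\label{eq:local-R}
 \int_{B_0\cap B(z',1)}|R(x,z+s)|\,dz\le C\kappa^2\ell^{3-d}.
\end{equation}

Now condition on the shape $s$ of $x^j$ and on the other free loops. Let $p$ be the conditional density of the base point of $x^j$. Apply \eqref{eq:translation} with $v$ uniform in $B(0,1)$, keeping only the term $\Gamma_x$. Since $\E\phi(z+v+s,x)\le C$ by \eqref{eq:gtilde}, we obtain
\[
 p(z)\,e^{\phi(x,z+s)}\le C\int_{B(z,1)}p(z')\,dz'.
\]
Multiply by $|R(x,z+s)|$, integrate over $B_0$, and use Fubini's theorem and \eqref{eq:local-R}:
\[
 \int_{B_0}\Psi(x,z+s)\,p(z)\,dz\le C\kappa^2\ell^{3-d}\int_{B(x_0,5\ell)}p(z')\,dz'.
\]
Average over the conditioning and sum over $j$. By Lemma~\ref{lem:density}, the result is at most $C\kappa\ell^3$.
\end{proof}

\subsection{Uniform gaps for interacting loops}
We fix $c_1$ so that \eqref{eq:gap-condition} implies
\begin{equation}\label{eq:theta}
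 \theta(1+\log n)\le1/50 .
\end{equation}
For $2\le k\le n$, let $\pi$ be the law of $x^1$ under $\mu_{S,k}$. For $f\in L^2(\pi)$ define
\[
 Pf(x)=\E[f(x^2)\mid x^1=x],\qquad \Pi f=\pi(f),\qquad b(x)=\E[\Psi(x^1,x^2)\mid x^1=x].
\]
We regard $b$ as a multiplication operator. Lemma~\ref{lem:remainder}, applied to $\mu_{S\cup x,k-1}$, gives
\begin{equation}\label{eq:b}
 0\le b\le\theta/(k-1).
\end{equation}

Let $\varrho$ be the finite measure $\exp(-\avg{|x_t|^2}-\sum_{y\in S}\phi(x,y))\Lambda(dx)$ on $\Omega$. It has Gaussian tails. On $\Omega^2$, the kernel $e^{-\phi}$ is bounded below by a positive constant and grows at most polynomially. Hence $d\pi/d\varrho$ is bounded below, and the law of $(x^1,x^2)$ has a positive density of polynomial growth with respect to $\varrho\otimes\varrho$. It follows that $P$ is a self-adjoint Hilbert--Schmidt contraction with positive kernel. In particular, its eigenvalues on mean-zero functions are strictly less than one.

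\begin{lemma}\label{lem:trickle}
For all $S$ and $2\le k\le n$,
\[
 P-\frac k{k-1}\Pi\le A_k\,b,\qquad A_k=2\prod_{j=2}^{k-1}\Bigl(1+\frac{32\theta}j\Bigr)\le4 .
\]
In particular, $P\le\lambda_k:=4\theta/(k-1)$ on mean-zero functions.
\end{lemma}

\begin{proof}
The bound $A_k\le2e^{32\theta\log n}\le4$ follows from \eqref{eq:theta}. We use induction on $k$, for all $S$ at once. It suffices to test the inequality on bounded real functions.

\emph{Two loops.} The joint law is $\mathcal N^{-1}e^{-\phi}\varrho\otimes\varrho$, with a normalizing constant $\mathcal N$. Consider the symmetric bilinear form
\[
 \mathcal T(f,f')=\E[f(x^1)f'(x^2)]-\pi(bff').
\]
We have $\pi(bf^2)=\mathcal N^{-1}\iint f(x)^2|R(x,y)|\,d\varrho\,d\varrho$. Since $2|f(x)f(y)|\le f(x)^2+f(y)^2$ and $R$ is symmetric,
\[
 \mathcal T(f,f)\le\mathcal N^{-1}\iint f(x)f(y)\,\bar h(x,y)\,d\varrho\,d\varrho .
\]
By \eqref{eq:cnd}, the right-hand side is nonpositive if $\varrho(f)=0$. So, for any $f$, the quadratic polynomial $q\mapsto\mathcal T(f-q,f-q)$ takes a nonpositive value. Its leading coefficient is $1-\pi(b)\ge3/4$, and its discriminant must be nonnegative. Therefore
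\[
 \mathcal T(f,f)\le\frac{(\pi(f)-\pi(bf))^2}{1-\pi(b)}
 \le2\pi(f)^2+4\pi(bf)^2\le2\pi(f)^2+\pi(bf^2).
\]
The last step uses Cauchy--Schwarz and $\pi(b)\le1/4$. This proves $P-2\Pi\le2b$.

\emph{Induction step.} Let $k\ge3$. A subscript $x$ marks the objects belonging to $\mu_{S\cup x,k-1}$. Averaging over $x\sim\pi$ and using exchangeability, we find
\begin{equation}\label{eq:averages}
\begin{aligned}
 \E\,\pi_x(fP_xf)&=\pi(fPf),&\qquad \E\,\pi_x(f)^2&=\pi(fP^2f),\\
 \E\,\pi_x(b_xf^2)&=\pi(bf^2),&\qquad \E\,\pi_x(f^2)&=\pi(f^2).
\end{aligned}
\end{equation}
The induction hypothesis gives $P_x\le\Pi_x+\lambda_{k-1}(I-\Pi_x)$. By \eqref{eq:averages}, $P\le P^2+\lambda_{k-1}(I-P^2)$. Every eigenvalue $\lambda<1$ of $P$ thus satisfies $\lambda\le\lambda_{k-1}(1+\lambda)$, and hence $\lambda\le1/4$.

Put
\[
 \chi=\frac{k-1}{k-2}\le2,\qquad Q=P-\frac k{k-1}\Pi,\qquad M=A_{k-1}b .
\]
The eigenvalue bound shows that $I-2\chi Q\ge0$. Averaging the full induction hypothesis by \eqref{eq:averages} gives $P-\chi P^2\le M$. We also have $Q-\chi Q^2=P-\chi P^2$, because $Q=P$ on mean-zero functions and both sides equal $-1/(k-2)$ on constants. Consequently
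\[
 (I-2\chi Q)^2\ge I-4\chi M\ge0,
\]
where the last inequality follows from \eqref{eq:b} and \eqref{eq:theta}. The square root is operator monotone, and $\sqrt{1-u}\ge1-u/2-u^2/2$ on $[0,1]$. Hence
\[
 Q\le M+4\chi M^2\le\Bigl(1+\frac{32\theta}{k-1}\Bigr)A_{k-1}b=A_kb.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $F_j=\E[F\mid x^1,\dots,x^j]$ and $v_j=\E(F_j-F_{j-1})^2$. Then $\Var F=\sum_{j=1}^kv_j$. By symmetry, the sum in the theorem equals $kv_k$.

Let $j<k$, and condition on $x^1,\dots,x^{j-1}$. The function $\Phi=F_{j+1}-F_{j-1}$ is symmetric in $x^j,x^{j+1}$ and has mean zero. Let $f(x^j)=\E[\Phi\mid x^j]=F_j-F_{j-1}$. With $\lambda=\lambda_{k-j+1}$, Cauchy--Schwarz and Lemma~\ref{lem:trickle} give
\[
 2\|f\|_2^2=\E\bigl[\Phi\,(f(x^j)+f(x^{j+1}))\bigr]\le\sqrt{2(1+\lambda)}\,\|\Phi\|_2\|f\|_2 .
\]
Thus $2\|f\|_2^2\le(1+\lambda)\|\Phi\|_2^2$. Averaging over the conditioning yields $2v_j\le(1+\lambda)(v_j+v_{j+1})$. Iterating, and using \eqref{eq:theta},
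\[
 v_j\le v_k\prod_{i=2}^k\frac{1+\lambda_i}{1-\lambda_i}\le v_k\,e^{12\theta(1+\log n)}\le2v_k .
\]
Summing over $j$ proves the theorem.
\end{proof}

\section{Algorithmic implementations}\label{sec:alg}

\smallsection{Input and resource model}
The input parameters are rational, and running times also depend polynomially on their bit length. A sample from a continuous law is represented by a small cube, and stands for a uniform point in that cube. No computation uses more than the centre of the cube.

Let $0<\eta\le1/10$ be an accuracy parameter. Below, \emph{polynomial} means bounded by a fixed polynomial in $n,\beta,1/\beta,1/\eta$. We choose polynomial $1/a$ and $m$ so that $\mathcal E\le\eta^2$. We choose a dyadic number $L\in[L_0,2L_0]$, where
\[
 L_0=\beta\sqrt{\log(2dn^2D^2)} .
\]
By the reflection principle, each coordinate of the bridge exceeds $L$ with probability $e^{-L^2/\beta^2}$. Hence
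\begin{equation}\label{eq:long}
 \varpi(\Omega^c)\le2de^{-L^2/\beta^2}\le(nD)^{-2}.
\end{equation}
Moreover, $\ell\le C(1+\beta)^2\sqrt{\log n}$. For small $c_0$, condition \eqref{eq:main-condition} therefore implies \eqref{eq:gap-condition}, at every coupling $\kappa'\in[0,\kappa]$. Note that $L$ does not depend on $\eta$.

\subsection{Sampling short loops}
Let $Z_\Omega(y)$ be defined like $Z(y)$, with the integration restricted to short loops.

\begin{lemma}\label{lem:short}
Assume \eqref{eq:main-condition}. Let $y$ be a family of $k<n$ loops with polynomially bounded coordinates, and let $1/\eta'$ be polynomial. In polynomial time one can
\begin{enumerate}
\item sample $\mu_{y,n-k}$ to total variation error $\eta'$, at any coupling $\kappa'\in[0,\kappa]$;
\item estimate $\log Z_\Omega(y)$ to error $\eta'$, with failure probability at most $\eta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
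\emph{Tails.} Let $p$ be the conditional density of the base point of a free loop, given its shape and the other loops. We have $p(0)\le1$, and $g$ is $a^{-2}$-Lipschitz. Whatever the conditioning, it follows that
\begin{equation}\label{eq:tail}
 p(z)\le\exp\bigl(-|z|^2+(2\ell+na^{-2})|z|\bigr).
\end{equation}

\emph{Mixing.} Let $\Xi=\sum_{i<j}\avg{g(x^i_t-x^j_t)}$, where the sum includes the pinned loops. Then
\[
 -n\sum_i\max_t|x^i_t|\le\Xi\le n^2/a .
\]
Start the heat-bath chain from the product measure at coupling zero, with expectation $\E_0$. Its density with respect to the target is $e^{\kappa'\Xi}\,\E_0e^{-\kappa'\Xi}$. This density is symmetric in the free loops, and by \eqref{eq:tail} it is at most the exponential of a polynomial.

The transition operator is an average of orthogonal projections, and it preserves symmetric functions. By Theorem~\ref{thm:gap}, it contracts symmetric mean-zero functions by a factor $1-1/(2n)$. So the error in total variation is at most $\eta'/2$ after a polynomial number $T$ of steps.

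\emph{One step.} Use the coordinates $(z,s)$, and restrict $z$ to $[-K,K]^d$. By \eqref{eq:tail}, a polynomial $K$ makes the discarded conditional probability exponentially small. Divide $[-K,K]^d\times[-L,L]^{d(m-1)}$ into cubes of dyadic side $\zeta$.

On this box, the logarithm of the conditional Lebesgue density has a polynomial Lipschitz constant, both in $(z,s)$ and in the other loops. Evaluate the density at the centres of all cubes involved, choose a cube with probability proportional to this value, and take a uniform point in it. For a polynomial $1/\zeta$, this reproduces one heat-bath step to total variation error $\eta'/(4T+4n)$, uniformly in the current state.

There are exponentially many cubes, but their weights factorize. For each of the polynomially many values of $z$, the weight is a product $\prod_tW_t(s_t,s_{t+1})$ with $s_0=s_m=0$. Each $s_t$ takes $(2L/\zeta)^d$ values. Matrix multiplication therefore gives the total weight, and lets us sample $z,s_1,\dots,s_{m-1}$ one after another. All weights are positive and have polynomially bounded logarithms, so polynomially many bits suffice. The same routine at coupling zero produces the initial state. This proves (1).

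\emph{Thermodynamic integration.} We have
\[
 \log Z_\Omega(y)=-\sum_{i=1}^k\avg{|y^i_t|^2}+(n-k)\log\int_\Omega e^{-\avg{|x_t|^2}}\,d\Lambda
 -\int_0^\kappa\E_{\kappa'}\Xi\;d\kappa' .
\]
The one-loop integral is computed by the grid sum just described. The function $\kappa'\mapsto\E_{\kappa'}\Xi$ is nonincreasing and polynomially bounded, so a Riemann sum with polynomially many nodes is accurate enough. By \eqref{eq:tail}, truncating $\Xi$ at a polynomial level changes its mean negligibly. Also, $\Xi$ has a polynomial Lipschitz constant. Part (1) and Hoeffding's inequality then estimate the value at each node, which proves (2).
\end{proof}

\subsection{Estimating free energies}

\begin{proposition}\label{prop:full}
Assume \eqref{eq:main-condition}. In polynomial time one can estimate $\log Z$ to error $C\eta$ with probability at least $3/4$. One can also sample $\mu$ to total variation error $C\eta$.
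\end{proposition}

\begin{proof}
Splitting each loop integral into its short and long parts gives
\[
 Z=\sum_{k=0}^n\binom nk\int_{(\Omega^c)^k}Z_\Omega(y)\,\Lambda^{\otimes k}(dy).
\]
Draw $k$ uniformly from $\{0,\dots,n\}$, draw $y$ from $\varpi^{\otimes k}$, and put
\[
 Y=(n+1)\binom nk\,\mathbf 1\{\text{all }y^i\text{ are long}\}\,\frac{Z_\Omega(y)}{\prod_i\vartheta(\avg{y^i_t})}.
\]
Then $\E Y=Z$. Since $Z_\Omega(y)\le Z(y)$, Lemma~\ref{lem:domination} and \eqref{eq:long} give
\[
 \E Y^2\le(n+1)Z^2\sum_{k=0}^n\binom nk^2D^{2k}\varpi(\Omega^c)^k\le3(n+1)Z^2 .
\]
Let $\bar Y$ be the mean of $N=\lceil100(n+1)/\eta^2\rceil$ independent copies $Y_j$. Then $\E(\bar Y/Z-1)^2\le0.03\,\eta^2$. By Chebyshev's inequality, $|\log\bar Y-\log Z|\le2\eta$ with probability at least $0.97$.

To sample $\mu$, select one of the $N$ proposals with probability proportional to $Y_j$. Complete it with $n-k$ short loops drawn from $\mu_{y,n-k}$, and permute the labels uniformly. For an event $A$, let $p_j$ be the probability that the completion of the $j$th proposal lies in $A$. Then $\E[Y_jp_j]=Z\mu(A)$, and
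\[
 \Bigl|\frac{\sum_jY_jp_j}{\sum_jY_j}-\frac{\sum_jY_jp_j}{NZ}\Bigr|\le|1-\bar Y/Z| .
\]
If all $Y_j$ vanish, the output is arbitrary and the right-hand side equals one. Taking expectations bounds the total variation error by $\eta$.

It remains to implement these steps. The measure $\varpi$ is an explicit Gaussian. With probability at least $1-\eta/10$, all proposals lie in a box of polynomial size. We record each proposal as a cube of a dyadic grid, chosen so that every cube is entirely short or entirely long. On the box, the logarithms of $Z_\Omega(y)$, of $\vartheta$, and of the densities of $\varpi$ and $\mu_{y,n-k}$ have polynomial Lipschitz constants in $y$. An inverse-polynomial mesh therefore changes the weights by factors $e^{\pm\eta}$, and the sampled laws by at most $\eta$.

For $k=n$ the weight is explicit. Otherwise we evaluate it by Lemma~\ref{lem:short} with $\eta'=\eta/N$, and the same lemma supplies the completion. With probability at least $1-\eta$, all weights are correct up to factors $e^{\pm2\eta}$. This adds $C\eta$ to both errors.
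\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Take $\eta=c\,\eps\min\{1,\beta\}$, and recall that
\[
 \beta F_\beta(H_n)=e_0+\frac{dn}2\log(4\pi\beta^2)-\log Z_* .
\]
Theorem~\ref{thm:approx} and Proposition~\ref{prop:full} give the free energy to error $\eps$ with probability at least $3/4$. The median of $O(\log(1/\delta))$ independent runs fails with probability at most $\delta$. For the second statement, sample $\mu$ and output the base points multiplied by $\beta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unequal}]
In this proof, $C'$ and all polynomials may depend on $\beta$ and $J$. Let $\E_*$ refer to $\mu_*$ at the common coupling $\alpha$. Up to an explicit factor when $d=2$, the perturbation multiplies the partition function by $\E_*e^{-V}$, where
\[
 V=\beta^{d/2}\sum_{i<j}\xi_{ij}\int_0^1w_d(|\omega^i(\tau)-\omega^j(\tau)|)\,d\tau .
\]

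We first bound an exponential moment of $V$. By \eqref{eq:entropy}, $\hat\mu\to\mu_*$ in total variation as $\mathcal E\to0$. The first bound in Lemma~\ref{lem:domination}, with $k=2$, therefore passes to $\mu_*$, with time integrals in place of averages. Put $q=2J\beta^{d/2}$ and $G_2=-\beta^2\Delta+|X|^2/(2n^2)$ on $L^2(\R^{2d})$. Convexity, exchangeability and the Feynman--Kac formula give
\[
 \E_*e^{2|V|}\le\E_*\exp\Bigl(q\int_0^1\bigl|w_d(|\omega^1-\omega^2|)\bigr|\,d\tau\Bigr)
 \le C'\Tr e^{-G_2+q|w_d(|X^1-X^2|)|}.
\]
We have $|w_d(r)|\le r^{-1}+\log n+r/n$, and $r^{-1}$ is infinitesimally form-bounded with respect to the Laplacian. Hence $q|w_d|\le G_2/2+C'\log n$ as quadratic forms. Since $\Tr e^{-G_2/2}\le C'n^{2d}$, we obtain
\[
 \E_*e^{2|V|}\le K:=n^{C'},\qquad \E_*e^{-V}\ge K^{-1/2}.
\]

Put $f(V)=\min\{e^{-V},T\}$. Then $0\le\E_*e^{-V}-\E_*f(V)\le K/T$, and $f$ is bounded by $T$ and $T$-Lipschitz. Let $V'=\beta^{d/2}\sum_{i<j}\xi_{ij}\avg{g(x^i_t-x^j_t)}$. By \eqref{eq:entropy} and \eqref{eq:pair-error},
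\[
 |\E_*f(V)-\E_\mu f(V')|\le C'T\eta .
\]
Choose $T$ and then $1/\eta$ polynomial in $n$ and $1/\eps$, so that both errors are small compared with $\eps\beta K^{-1/2}$. Proposition~\ref{prop:full} and Hoeffding's inequality estimate $\E_\mu f(V')$ to the same accuracy in polynomial time. Combine this estimate with Theorem~\ref{thm:algorithm} and take medians.
\end{proof}

\end{document}
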